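\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Multiple ergodic averages]{An elementary proof of almost sure
convergence of multiple ergodic averages for weakly mixing PID systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman, Huang, Shao and Ye proved that the averages
\[
\frac1N\sum_{n=0}^{N-1}f_1(T^nx)\cdots f_d(T^{dn}x)
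\]
converge almost surely in every weakly mixing, pairwise independently
determined (PID) system. The hard part of their proof is an appeal to
Bourgain's double recurrence theorem. We give a short, self-contained proof
in which the only pointwise theorem used is Birkhoff's. Bourgain's theorem is
replaced by two applications of one stopping-time lemma about nearest points
in finite-dimensional convex sets.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{system} $(X,\X,\mu,T)$ consists of a standard probability space and
an invertible measure preserving transformation of it. We write $Tf$ for
$f\circ T$. A system is \emph{pairwise independently determined} (PID) if
product measure is its only self-joining, of any given order, whose
coordinates are independent in pairs. This paper concerns the averages
\begin{equation}\label{MEA}
\frac1N\sum_{n=0}^{N-1}f_1(T^nx)\cdots f_d(T^{dn}x)
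\end{equation}
in such systems.

\medskip

We begin with some history. For an arbitrary system, Host and Kra \cite{HK}
showed that \eqref{MEA} converges in $L^2$. Almost sure convergence is
Birkhoff's theorem when $d=1$ and Bourgain's double recurrence theorem
\cite{B} when $d=2$. For all $d$ it was proved for K-systems by Derrien and
Lesigne \cite{DL}, for weakly mixing systems whose Pinsker factor has
singular spectrum by Assani \cite{As}, and for ergodic distal systems by
Huang, Shao and Ye \cite{HSY}. A recent preprint \cite{OAI} treats all mixing
systems. It does not cover the theorem below, since a weakly mixing PID
system need not be mixing.

\medskip

Our purpose is to give a simpler proof of the following theorem of Gutman,
Huang, Shao and Ye \cite{GHSY}.

\medskip
\noindent{\bf Main Theorem:} {\it If $(X,\X,\mu,T)$ is weakly mixing and PID,
$d\in\N$ and $f_1,\dots,f_d\in L^\infty(\mu)$, then for almost every $x$,}
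\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f_1(T^nx)\cdots f_d(T^{dn}x)
=\prod_{i=1}^d\int f_i\,d\mu .
\]

We keep the plan of \cite{GHSY}, which is to show that every limit
distribution of $(T^nx,\dots,T^{dn}x)$ is pairwise independent, and therefore
independent. In \cite{GHSY} this is done by quoting Bourgain's theorem, the
Jewett--Krieger theorem and a proposition of del Junco and Rudolph \cite{JR}.
Nearly all of the difficulty lies in the first of these. Its established
proofs use either multi-frequency analysis with metric entropy \cite{B,Kr} or
time-frequency analysis \cite{De,DOP,BD}. (A simple proof is announced in the
preprint \cite{Ab}, which we have not verified and do not use.)

The proof below quotes none of the three results. It uses Birkhoff's theorem,
the basic properties of weak mixing and of conditional independence,
Parseval's identity, and nearest points in finite dimensions.

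\medskip

The new step is Proposition \ref{prop:max}. On each dyadic interval we split
an orbit into pieces. The piece of level $W$ has Fourier coefficients
$O(1/W)$, so at any one scale its bilinear average has mean square
$O(W^{-2})$. We show that, up to a uniform error $O(W^{-1/8})$, this average
changes only $O(W^{7/4})$ times in the mean as the scale varies. Since
$7/4<2$, it is enough to bound the maximum over scales by a sum.

Several of the ideas are borrowed. Bourgain \cite{B} introduced the reduction
to small Fourier coefficients, the splitting by their size, and the counting
of martingale jumps; see the account in \cite[Section 3]{Kr}. Decompositions
obtained from convexity are in the spirit of Gowers \cite{Go}, and our two
least squares problems are known in statistics as the lasso \cite{Ti} and
ridge regression \cite{HoK}. We pass from $\Z$ to $X$ by Calder\'on's
transference argument \cite{Ca}. What appears to be new is the use of these
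least squares problems to count the jumps. With them, frequencies never have
to be separated or grouped into trees, and no multi-frequency maximal
inequality is needed.

\medskip

Section \ref{sec:join} proves what we need about joinings. Section
\ref{sec:avg} contains the estimate on $\Z$, the proof of the Main Theorem,
and a corollary.

\section{Pairwise-independent joinings}\label{sec:join}

The arguments of this section are known, and are included to keep the proof
complete. Proposition \ref{prop:join} combines \cite[Lemma 2.9]{GHSY} with
\cite[Proposition 5.3]{JR}.

\subsection{Joinings and Domination}

A \emph{joining} of finitely many systems is a probability measure on their
product that is invariant under the product transformation and has the given
measures as marginals. It is a \emph{self-joining} if the systems coincide.
We call it \emph{independent} or \emph{pairwise independent} if its
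coordinates are so as random variables.

If $T$ is weakly mixing and $r_1,\dots,r_d\in\N$, then $\mu^d$ is ergodic for
$T^{r_1}\times\dots\times T^{r_d}$. Hence, for a probability measure
$\lambda$ invariant under this map and a constant $C$,
\begin{equation}\label{dom}
\lambda\le C\mu^d\quad\Longrightarrow\quad\lambda=\mu^d,
\end{equation}
because the density $d\lambda/d\mu^d$ is invariant.

\subsection{Joinings of Powers}

Let $(U,V,Z)$ be the coordinates of a joining of three systems. Its
\emph{double} $(U,V,U',V')$ consists of two copies of $(U,V)$ that are
conditionally independent given $Z$. In other words, it is the joining
defined by
\begin{equation}\label{double}
\E\big[F(U,V)\,G(U',V')\big]
=\E\big[\E(F(U,V)\mid Z)\,\E(G(U,V)\mid Z)\big]
\end{equation}
for bounded measurable $F$ and $G$.

\begin{lem}\label{lem:double}
Suppose that $(U,V,Z)$ is pairwise independent. Then so is its double. If
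moreover the double is independent, then so is $(U,V,Z)$.
\end{lem}

\begin{proof}
If $F$ and $G$ each depend on one coordinate, the conditional expectations in
\eqref{double} are constant. This gives the first assertion. For the second,
take $G=\overline F$ to get $\E|\E(F\mid Z)|^2=|\E F|^2$. Thus $\E(F\mid Z)$
is constant for every $F$, and $(U,V)$ is independent of $Z$.
\end{proof}

\begin{prop}\label{prop:join}
Let $T$ be weakly mixing and PID, and let $r_1,\dots,r_d\in\N$. Then every
pairwise independent joining of $T^{r_1},\dots,T^{r_d}$ is independent.
\end{prop}

\begin{proof}
We treat pairwise independent joinings of four kinds in turn.

(i) \emph{Four copies of $T^r$.} If $\lambda$ is such a joining, then
$\frac1r\sum_{k=0}^{r-1}(T\times T\times T\times T)^k_*\lambda$ is a pairwise
independent self-joining of $T$, so it equals $\mu^4$. Hence
$\lambda\le r\mu^4$, and \eqref{dom} applies.

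(ii) \emph{Two copies of $T^r$ and an arbitrary system.} Apply (i) to the
double and use Lemma \ref{lem:double}.

(iii) \emph{$T^r$, $T^s$ and an arbitrary system.} Form the double
$(U,V,U',V')$. By (ii) for $T^r$, the pair $(U,U')$ is independent of $V$,
and also of $V'$. So $(V,V',(U,U'))$ is pairwise independent, and by (ii) for
$T^s$ it is independent. Thus the double is independent, and Lemma
\ref{lem:double} applies.

(iv) \emph{$T^{r_1},\dots,T^{r_d}$.} There is nothing to prove for $d\le2$.
For $d\ge3$, any $d-1$ of the coordinates $x_1,\dots,x_d$ are independent by
induction. Now apply (iii) to $(x_1,x_2,(x_3,\dots,x_d))$.
\end{proof}

\section{Convergence of the averages for weakly mixing systems}
\label{sec:avg}

All intervals below are intervals of integers. For a finite set $P$ we write
$\avg_P$ for the average over $P$, and we put
$\langle f,g\rangle_P=\avg_Pf\bar g$ and $\|f\|_P^2=\langle f,f\rangle_P$.
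Let $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ and $e_\xi(y)=e(\xi y)$.

Let $I_0$ be an interval whose length is a power of $2$. The \emph{dyadic
intervals} are $I_0$ and the intervals obtained from it by repeated halving.
The letters $I,I',J$ always denote dyadic intervals.

\subsection{Nearest Points}

Consider a seminorm that comes from a positive semidefinite Hermitian form,
and let $v'$ be a point of a convex set $K$ nearest to $v$. For every
$w\in K$,
\begin{equation}\label{near}
\re\langle v-v',w-v'\rangle\le0
\qquad\text{and}\qquad
\|v-v'\|^2+\|v'-w\|^2\le\|v-w\|^2 .
\end{equation}
The first inequality follows by differentiating along the segment from $v'$
to $w$, and the second follows from it by expanding the square.

The next lemma says that nearest points seldom move when the interval is
halved. When $K$ is the space of constant functions, it is the usual jump
inequality for martingales.

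\begin{lem}\label{lem:stop}
Suppose that a vector space carries such a seminorm $\|\cdot\|_{(J)}$ for
each $J$, and that for $|J|>1$ the form $\|\cdot\|_{(J)}^2$ is the mean of
the forms of the two halves of $J$. Let $K$ be convex, let $v_J\in K$ be
nearest to $v$ in $\|\cdot\|_{(J)}$, and let $\delta>0$. Then there is a
family $\cS\ni I_0$ of dyadic intervals such that
\[
\sum_{I\in\cS}|I|\le\big(1+\delta^{-2}\|v-v_{I_0}\|_{(I_0)}^2\big)|I_0|,
\]
and $\|v_J-v_I\|_{(J)}\le\delta$ whenever $I$ is the smallest member of $\cS$
containing $J$.
\end{lem}

\begin{proof}
Call the maximal intervals $J\subset I$ with $\|v_J-v_I\|_{(J)}>\delta$ the
\emph{successors} of $I$. They are disjoint proper subintervals of $I$. Let
$\cS$ consist of $I_0$, its successors, their successors, and so on. The last
assertion holds by construction.

Put $\Phi(J)=|J|\,\|v-v_J\|_{(J)}^2$. Summing over the successors $J$ of $I$
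and using \eqref{near} with $w=v_I$, we get
\[
\Phi(I)\ge\sum_J|J|\,\|v-v_I\|_{(J)}^2\ge\sum_J\big(\Phi(J)+\delta^2|J|\big).
\]
Every member of $\cS$ other than $I_0$ is a successor of exactly one member.
So summing over $I\in\cS$ and cancelling gives
$\Phi(I_0)\ge\delta^2\sum_{J\in\cS\setminus\{I_0\}}|J|$.
\end{proof}

\subsection{Bilinear Averages on the Integers}

Fix $p,q\in\N$ and put $j=p+q$. The constants implied by $\lesssim$ and
$O(\cdot)$ depend only on $j$. For $J=[k,l)$ let $J^*=[jk,jl)$. Halving $J$
halves $J^*$, and $pm+qz\in J^*$ whenever $m,z\in J$. For functions $a$ on
$J^*$ and $b$ on $J$, define
\[
B_J(a,b)(m)=\avg_{z\in J}a(pm+qz)\,b(z)\quad(m\in J),
\qquad
[a]_J=\sup_{\xi\in\R}|\langle a,e_\xi\rangle_{J^*}| .
\]

\begin{lem}\label{lem:single}
For all $m\in J$ and $\xi\in\R$,
\begin{align}
|B_J(a,b)(m)|&\le\sqrt j\,\|a\|_{J^*}\|b\|_J,\label{B1}\\
\|B_J(a,b)\|_J&\le j\,[a]_J\|b\|_J,\label{B2}\\
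|B_J(a,e_\xi)(m)|&\lesssim\big([a]_J\|a\|_{J^*}\big)^{1/2}.\label{B3}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{B1} is Cauchy--Schwarz. For the others, put $N=|J|$,
$\alpha(\theta)=\sum_{y\in J^*}a(y)e(-\theta y)$ and
$\beta(\theta)=\sum_{z\in J}b(z)e(q\theta z)$. Then
$\|\alpha\|_\infty=jN[a]_J$ and
\[
B_J(a,b)(m)=\frac1N\int_0^1\alpha(\theta)\beta(\theta)e(pm\theta)\,d\theta .
\]
Bessel's inequality gives
$\sum_{m\in J}|B_J(a,b)(m)|^2\le N^{-2}\|\alpha\|_\infty^2\|\beta\|_2^2$.
Since $\|\beta\|_2^2=N\|b\|_J^2$, this is \eqref{B2}.

If $b=e_\xi$, then $\beta$ is a geometric sum, bounded by
$\min\big(N,\operatorname{dist}(q\theta+\xi,\Z)^{-1}\big)$. Hence
$\|\beta\|_{4/3}\lesssim N^{1/4}$. Also
$\|\alpha\|_4^4\le\|\alpha\|_\infty^2\|\alpha\|_2^2
=(jN)^3[a]_J^2\|a\|_{J^*}^2$, so H\"older's inequality gives \eqref{B3}.
\end{proof}

\begin{prop}\label{prop:max}
Let $|a|\le1$ on $I_0^*$ and $|b|\le1$ on $I_0$, and let $W\ge1$. Then
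\[
\avg_{m\in I_0}\ \max_{J\ni m}
\Big(|B_J(a,b)(m)|-\sqrt{jW[a]_J}\Big)_+^2\lesssim W^{-1/4}.
\]
\end{prop}

\begin{proof}
Let $K_W$ be the set of functions on $I_0^*$ that are finite sums
$\sum_lc_le_{\xi_l}$ with $\sum_l|c_l|\le W$. It is the convex hull of the
compact set $\{ce_\xi:|c|\le W,\ \xi\in[0,1]\}$ in a finite-dimensional
space, so it is compact. For every $W$ and $J$ choose a point
$\varphi_J^W\in K_W$ nearest to $a$ in $\|\cdot\|_{J^*}$. Then
\begin{equation}\label{phi}
\|\varphi_J^W\|_{J^*}\le1,\qquad
\|\varphi_J^W\|_{J^*}^2\le W[a]_J,\qquad
[a-\varphi_J^W]_J\le1/W .
\end{equation}
To see this, drop the indices. Taking $w=0$ in \eqref{near} gives
$\|a-\varphi\|^2+\|\varphi\|^2\le1$ and
$\|\varphi\|^2\le\re\langle a,\varphi\rangle\le W[a]$. Taking $w=ce_\xi$ with
$|c|=W$ gives $W[a-\varphi]\le\re\langle a-\varphi,\varphi\rangle\le1$.

\medskip
\noindent{\bf Claim:} {\it For any $W\ge1$, put
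$u_J=\varphi_J^{2W}-\varphi_J^W$ and $D_J=B_J(u_J,b)$. Then}
\[
\avg_{m\in I_0}\ \max_{J\ni m}|D_J(m)|^2\lesssim W^{-1/4}.
\]

The Claim implies the proposition. Indeed, $a\in K_{2^kW}$ for large $k$, so
on $J^*$ we have the finite expansion
\[
a=\varphi_J^W+\sum_{k\ge0}\big(\varphi_J^{2^{k+1}W}-\varphi_J^{2^kW}\big).
\]
By \eqref{B1} and \eqref{phi}, $|B_J(\varphi_J^W,b)|\le\sqrt{jW[a]_J}$. By
the Claim, the maximal functions of the other terms have
$\|\cdot\|_{I_0}$-norms $O((2^kW)^{-1/8})$, and these sum to $O(W^{-1/8})$.

\medskip
\noindent\emph{Proof of the Claim.} Put $\delta=W^{-1/8}$. By \eqref{phi},
\begin{equation}\label{u}
u_J\in K_{3W},\qquad\|u_J\|_{J^*}\le2,\qquad[u_J]_J\le2/W .
\end{equation}

\emph{Step 1: freezing the frequencies.} Apply Lemma \ref{lem:stop} to pairs
of functions on $I_0^*$, with
\[
\|(\varphi,\varphi')\|_{(J)}^2=\|\varphi\|_{J^*}^2+\|\varphi'\|_{J^*}^2,
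\qquad K=K_W\times K_{2W},\qquad v=(a,a),
\]
and $v_J=(\varphi_J^W,\varphi_J^{2W})$. We obtain a family $\cS$ with
$\sum_{I\in\cS}|I|\le3\delta^{-2}|I_0|$. Say that $J$ \emph{belongs to} $I$
if $I$ is the smallest member of $\cS$ containing $J$. In that case
\begin{equation}\label{frozen}
\|u_J-u_I\|_{J^*}\le2\delta .
\end{equation}

\emph{Step 2: fitting $b$ to these frequencies.} Fix $I\in\cS$. Taking
complex square roots of the coefficients, write
$u_I=\sum_{l=1}^L\gamma_l^2e_{\xi_l}$ with $|\gamma|^2\le3W$, where $|\cdot|$
is the Euclidean norm of $\C^L$. For $h\in\C^L$ and $m\in I$ define a
function $\Psi h$ on $I$ and a vector $g_m\in\C^L$ by
\[
\Psi h=\delta\sum_{l=1}^Lh_l\,\overline{\gamma_l}\,e_{-q\xi_l},
\qquad
g_m=\delta^{-1}\big(\overline{\gamma_l}\,e(-p\xi_lm)\big)_{l=1}^L .
\]
Then $\Psi g_m(z)=\overline{u_I(pm+qz)}$ and $|g_m|\le\delta^{-1}\sqrt{3W}$.

Now consider pairs $(\psi,h)$, where $\psi$ is a function on $I$ and
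$h\in\C^L$. For $J\subset I$ put
\begin{equation}\label{ridge}
\|(\psi,h)\|_{(J)}^2=\|\psi\|_J^2+|h|^2,
\qquad K=\{(\Psi h,h):h\in\C^L\},\qquad v=(b,0),
\end{equation}
and let $(\Psi h_J,h_J)$ be the point of $K$ nearest to $v$ in
$\|\cdot\|_{(J)}$. Comparison with $0\in K$ gives
\[
\|b-\Psi h_J\|_J^2+|h_J|^2\le1 .
\]
Since $K$ is a linear subspace, $(b-\Psi h_J,-h_J)$ is orthogonal to
$(\Psi g_m,g_m)$. For $m\in J$ this says that
$B_J(u_I,b-\Psi h_J)(m)=\langle h_J,g_m\rangle$. Therefore
\[
D_J(m)=\langle h_J,g_m\rangle+B_J(u_J-u_I,\,b-\Psi h_J)(m)
+B_J(u_J,\Psi h_J)(m).
\]
If $J$ belongs to $I$, the second term is $O(\delta)$ by \eqref{B1} and
\eqref{frozen}. The third term is also $O(\delta)$. Indeed, the absolute
values of the coefficients of $\Psi h_J$ sum to at most
$\delta|h_J||\gamma|\le\delta\sqrt{3W}$, while
$B_J(u_J,e_\xi)(m)=O(W^{-1/2})$ by \eqref{B3} and \eqref{u}. Thus
\begin{equation}\label{model}
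D_J(m)=\langle h_J,g_m\rangle+O(\delta)
\qquad\text{if $J$ belongs to $I$ and $m\in J$.}
\end{equation}

\emph{Step 3: freezing $h_J$.} Apply Lemma \ref{lem:stop} to \eqref{ridge},
with $I$ in place of $I_0$ and $\delta^2W^{-1/2}$ in place of $\delta$. We
obtain a family $\cS_I$ with $\sum_{I'\in\cS_I}|I'|\le2W\delta^{-4}|I|$.

Let $J$ belong to $I$, and let $I'$ be the smallest member of $\cS_I$
containing $J$. Then $|h_J-h_{I'}|\le\delta^2W^{-1/2}$, so
$\langle h_J-h_{I'},g_m\rangle=O(\delta)$. Since $J\subset I'\subset I$, the
interval $I'$ also belongs to $I$. So \eqref{model} gives
\[
D_J(m)=D_{I'}(m)+O(\delta)\qquad(m\in J).
\]
Every $J$ belongs to some $I\in\cS$, and $\|D_{I'}\|_{I'}\lesssim1/W$ by
\eqref{B2} and \eqref{u}. Hence
\begin{align*}
\sum_{m\in I_0}\max_{J\ni m}|D_J(m)|^2
&\lesssim\delta^2|I_0|
+\sum_{I\in\cS}\ \sum_{I'\in\cS_I}|I'|\,\|D_{I'}\|_{I'}^2\\
&\lesssim\big(\delta^2+\delta^{-2}\cdot W\delta^{-4}\cdot W^{-2}\big)|I_0|
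=2W^{-1/4}|I_0| .
\end{align*}
This proves the Claim, and with it the proposition.
\end{proof}

\subsection{Proof of the Main Theorem}

Averaging over the position of a point in its dyadic interval produces
Fej\'er means, so we treat these first.

\begin{lem}\label{lem:fejer}
Let $(X,\X,\mu,T)$ be weakly mixing, let $1\le i<j$, and let $f,g$ be bounded
measurable functions. Then for almost every $x$,
\[
F_N(x):=\sum_{|n|<N}\frac{N-|n|}{N^2}\,f(T^{in}x)\,g(T^{jn}x)
\longrightarrow\int f\,d\mu\int g\,d\mu
\]
as $N\to\infty$ through the powers of $2$.
\end{lem}

\begin{proof}
For $m\in\Z$ let $s\in[0,N)$ be the residue of $m$ modulo $N$, and put
\[
A_{N,m}(x)=\avg_{-s\le n<N-s}f(T^{in}x)\,g(T^{jn}x).
\]
Then $F_N=\avg_{0\le m<N}A_{N,m}$. Birkhoff's theorem, applied to a
transformation and its inverse, gives almost sure convergence of ergodic
averages over intervals $P\ni0$ as $|P|\to\infty$. Applied to $T^j$, this
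settles the case of constant $f$. So we may assume that $\int f\,d\mu=0$ and
$|f|,|g|\le1$.

Let $\varepsilon_N(x)$ be the supremum of $|\avg_{y\in P}f(T^yx)e(-\xi y)|$
over all $\xi\in\R$ and all intervals $P\ni0$ with $|P|\ge N$. We recall the
usual van der Corput argument showing that $\varepsilon_N\to0$ almost surely.
Averaging over the shifts of $P$ by $0,\dots,H-1$ and using Cauchy--Schwarz,
we get
\[
\Big|\avg_{y\in P}f(T^yx)e(-\xi y)\Big|\le\frac{2H}{|P|}
+\Big(\avg_{0\le k,l<H}\Big|\avg_{y\in P}
f(T^{y+k}x)\overline{f(T^{y+l}x)}\Big|\Big)^{1/2}.
\]
By Birkhoff's theorem,
$\lim_N\varepsilon_N^2\le\avg_{0\le k,l<H}|\int T^kf\,\overline{T^lf}\,d\mu|$
almost surely. By weak mixing, the right side tends to $0$ as $H\to\infty$.

Fix $W\ge1$ and $I_0=[0,2^t)$, let $N$ range over $1,2,4,\dots,2^t$, and put
\[
R_m=\max_N\big(|A_{N,m}|-\sqrt{jW\varepsilon_N}\,\big)_+ .
\]
Given $x$, take $q=i$, $p=j-i$, $a(y)=f(T^yx)$ and $b(z)=g(T^{jz}x)$. If
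$J\ni m$ has length $N$, then
\[
B_J(a,b)(m)=A_{N,m}(T^{jm}x),\qquad[a]_J\le\varepsilon_N(T^{jm}x).
\]
The identity follows by substituting $z=m+n$, and the inequality holds
because $jm\in J^*$. So Proposition \ref{prop:max} gives
$\avg_{m\in I_0}R_m(T^{jm}x)^2\lesssim W^{-1/4}$. Integrate this in $x$ and
use the invariance of $\mu$. Since $F_N=\avg_{m\in I_0}A_{N,m}$, convexity
yields
\[
\int\max_N\big(|F_N|-\sqrt{jW\varepsilon_N}\,\big)_+^2\,d\mu
\le\avg_{m\in I_0}\int R_m^2\,d\mu\lesssim W^{-1/4}.
\]
Let $t\to\infty$, using monotone convergence. As $\varepsilon_N\to0$ almost
surely, we obtain $\int\limsup_k|F_{2^k}|^2\,d\mu\lesssim W^{-1/4}$. Finally
let $W\to\infty$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The case $d=1$ is Birkhoff's theorem, so let $d\ge2$. We may assume that
$f_1,\dots,f_d$ are Borel functions into the closed unit disc $\mathbb D$.
Extend them to a sequence $(f_l)_{l\in\N}$ of such functions that separates
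points. The map $x\mapsto(f_l(T^nx))_{l\in\N,\,n\in\Z}$ is an isomorphism
with the shift on $\mathbb D^{\N\times\Z}$, equipped with the image of $\mu$.
So we may assume that $X$ is a compact metric space, $T$ is a homeomorphism,
and $f_1,\dots,f_d$ are continuous.

Apply Lemma \ref{lem:fejer} to all $f,g$ in a countable dense subset of
$C(X)$. For almost every $x$ and all $1\le i<j\le d$, we get the weak
convergence
\begin{equation}\label{pairs}
\sum_{|n|<N}\frac{N-|n|}{N^2}\,\delta_{(T^{in}x,\,T^{jn}x)}
\longrightarrow\mu\times\mu\qquad(N=2^k\to\infty).
\end{equation}
Fix such an $x$, and let $\lambda$ be a weak limit point of the measures
\[
\lambda_M=\frac1M\sum_{n=0}^{M-1}\delta_{(T^nx,\dots,T^{dn}x)},
\qquad M\to\infty .
\]
It is invariant under $T\times T^2\times\dots\times T^d$. If $N$ is the power
of $2$ with $2M\le N<4M$, then $1/M\le8(N-n)/N^2$ for $0\le n<M$. So by
\eqref{pairs}, the projection of $\lambda$ to any two coordinates is at most
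$8\,\mu\times\mu$. By \eqref{dom} it equals $\mu\times\mu$.

Thus $\lambda$ is a pairwise independent joining of $T,T^2,\dots,T^d$, and
$\lambda=\mu^d$ by Proposition \ref{prop:join}. By compactness,
$\lambda_M\to\mu^d$ weakly. Integrating the continuous function
$f_1\otimes\dots\otimes f_d$ gives the theorem.
\end{proof}

\begin{rem}
The PID property enters only in part (i) of the proof of Proposition
\ref{prop:join}, and is not used when $d=2$. So the argument also proves
Bourgain's theorem for weakly mixing systems and distinct positive exponents.
\end{rem}

The applications in \cite{GHSY} follow as they do there. We record two of
them.

\begin{cor}[\cite{As,GHSY}]
Suppose that $T$ is weakly mixing with singular spectrum, or mixing of finite
rank. Then for all $d$ and all $f_1,\dots,f_d\in L^\infty(\mu)$, the averages
\eqref{MEA} converge almost surely to $\prod_i\int f_i\,d\mu$.
\end{cor}

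\begin{proof}
These systems are PID, by theorems of Host \cite{Ho} and Ryzhikov \cite{Ry}
respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} e. H. el Abdalaoui, \emph{Simple proof of Bourgain bilinear
ergodic theorem and its extension to polynomials and polynomials in primes},
arXiv:1908.02281.

\bibitem{As} I. Assani, \emph{Multiple recurrence and almost sure convergence
for weakly mixing dynamical systems}, Israel J. Math. \textbf{103} (1998),
111--124.

\bibitem{BD} L. Becker and P. Durcik, \emph{The shifted bilinear Hilbert
transform}, arXiv:2603.20173.

\bibitem{B} J. Bourgain, \emph{Double recurrence and almost sure
convergence}, J. Reine Angew. Math. \textbf{404} (1990), 140--161.

\bibitem{Ca} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant
operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{De} C. Demeter, \emph{Pointwise convergence of the ergodic bilinear
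Hilbert transform}, Illinois J. Math. \textbf{51} (2007), 1123--1158.

\bibitem{DL} J.-M. Derrien and E. Lesigne, \emph{Un th\'eor\`eme ergodique
polynomial ponctuel pour les endomorphismes exacts et les K-syst\`emes},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{32} (1996), 765--778.

\bibitem{DOP} Y. Do, R. Oberlin and E. A. Palsson, \emph{Variation-norm and
fluctuation estimates for ergodic bilinear averages}, Indiana Univ. Math. J.
\textbf{66} (2017), 55--99.

\bibitem{Go} W. T. Gowers, \emph{Decompositions, approximate structure,
transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc.
\textbf{42} (2010), 573--606.

\bibitem{GHSY} Y. Gutman, W. Huang, S. Shao and X. Ye, \emph{Almost sure
convergence of the multiple ergodic average for certain weakly mixing
systems}, Acta Math. Sin. (Engl. Ser.) \textbf{34} (2018), 79--90;
arXiv:1612.02873.

\bibitem{HoK} A. E. Hoerl and R. W. Kennard, \emph{Ridge regression: biased
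estimation for nonorthogonal problems}, Technometrics \textbf{12} (1970),
55--67.

\bibitem{Ho} B. Host, \emph{Mixing of all orders and pairwise independent
joinings of systems with singular spectrum}, Israel J. Math. \textbf{76}
(1991), 289--298.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{Pointwise convergence of
multiple ergodic averages and strictly ergodic models}, J. Anal. Math.
\textbf{139} (2019), 265--305.

\bibitem{JR} A. del Junco and D. Rudolph, \emph{On ergodic actions whose
self-joinings are graphs}, Ergodic Theory Dynam. Systems \textbf{7} (1987),
531--557.

\bibitem{Kr} B. Krause, \emph{A unified approach to two pointwise ergodic
theorems: double recurrence and return times}, arXiv:2501.06877.

\bibitem{OAI} OpenAI, \emph{Pointwise multiple ergodic averages for mixing
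transformations}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{Ry} V. V. Ryzhikov, \emph{Joinings and multiple mixing of finite
rank actions}, Funct. Anal. Appl. \textbf{27} (1993), 128--140.

\bibitem{Ti} R. Tibshirani, \emph{Regression shrinkage and selection via the
lasso}, J. Roy. Statist. Soc. Ser. B \textbf{58} (1996), 267--288.

\end{thebibliography}

\end{document}
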